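# The Optimal Use of Nonshortest Paths in Quantum Networks

Claude

*Autonomous unpublished manuscript*

**Concurrence percolation gives the lowest known thresholds for entanglement transmission on the $(U,V)$ flowers, hierarchical networks with two path lengths $U\le V$. These thresholds describe one particular protocol. We study the true threshold $c_{\rm opt}$, optimized over all local operations and classical communication. It lies strictly below the concurrence percolation threshold for every $2\le U\le V$. For fixed $U$ and large $V$, we prove that $1-c_{\rm opt}=[\ln V-\ln\ln V+O(1)]/(2V)$, which doubles the known tolerance $(\ln V)/(4V)$. A deterministic protocol attains this value by letting the ends of a long path measure before its midpoint does. A matching upper bound holds for every protocol. The same method shows that every lattice of bounded degree needs a nonzero entanglement per link, which answers a long-standing question on entanglement percolation.**

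## Teaser

Used optimally, a long path is worth as much as concurrence percolation obtains from a path half as long.

## Introduction

In a pure-state quantum network (QN), neighboring nodes share the state

$$|\psi\rangle=\sqrt F\,|00\rangle+\sqrt{1-F}\,|11\rangle,\qquad F=F(c)=\frac{1+\eta}{2},\qquad \eta=\sqrt{1-c^2},$$

where $c$ is the concurrence of the link. The task is to entangle two distant nodes $A$ and $B$ by local operations and classical communication (LOCC).

Converting each link into a Bell pair, with probability $p=1-\eta$, reduces the task to classical percolation [1]. Concurrence percolation does better by using two deterministic rules [2–4]. Links in series are swapped into a link of concurrence $c_1c_2$. Links in parallel are concentrated into a link with $F=\max\{1/2,F_1F_2\}$.

Hu *et al.* [5] solved these rules on the $(U,V)$ flowers [6]. Generation $0$ is a single link. Generation $n+1$ consists of two parallel arms between $A$ and $B$, made of $U$ and $V$ copies of generation $n$ in series. We take $2\le U\le V$ throughout. The concurrence percolation threshold solves $F(c^U)F(c^V)=F(c)$, and for large $V$ they obtained

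$$c_{\rm th}=1-\frac{\ln V}{4V}+O\!\left(\frac{\ln\ln V}{V}\right).\tag{1}$$

The logarithm is absent in classical percolation. Together with the $V$-dependent critical exponents, it is the basis of their conclusion that nonshortest paths matter in QNs. Later work has added failing operations [7] and a rigorous scaling theory [8], while keeping the same two rules.

It has remained unclear whether Eq. (1) is a property of the network or only of the rules. Meng *et al.* noted that probabilistic protocols may give a larger average concurrence [3], and they list the rules as optimal for worst-case concurrence on series-parallel qubit networks [4]. To find the true threshold one needs a bound on all protocols. Such a bound is known for chains [2, 9]. For two-dimensional lattices, even the existence of a nonzero threshold was posed as an open problem [10, 11] and, to our knowledge, has stayed open.

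Here we construct deterministic protocols that beat concurrence percolation on every flower. We then prove an upper bound for all LOCC protocols. The two together fix the optimal threshold up to $O(1/V)$.

## Results

Let $C^*$ be the supremum, over LOCC protocols, of the average concurrence of a final qubit pair held by $A$ and $B$. It also bounds the probability of obtaining a Bell pair. Write $C_n^*(c)$ for its value on the $n$-th generation flower, and define

$$c_{\rm opt}=\inf\{c:\ \limsup_{n\to\infty}C_n^*(c)>0\}.$$

We use Nielsen's theorem [12] in the following form. For $F\ge1/2$, a bipartite pure state whose largest Schmidt weight is at most $F$ can be converted with certainty into a link with weights $(F,1-F)$. In particular, links can be weakened at will, so $C_n^*(c)$ is nondecreasing in $c$.

### Connectivity rules beyond series and parallel

Consider a triangle. It has a direct link $c_0$ between $A$ and $B$, and links $c_1$ and $c_2$ that join $A$ and $B$ to a relay $M$. The series rule reduces the flower motif to a triangle, with $M$ at the middle of the long arm. Concurrence percolation would next swap at $M$ and then concentrate. We instead let the end nodes act first.

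Define the Schmidt ratio $\rho(c)=F(c)/[1-F(c)]$, which equals $1$ for a Bell pair. If $c_1=c_2$, the triangle can be converted with certainty into a link $c'$ with

$$\rho(c')=\max\left\{1,\ \frac{\rho(c_0)}{2-F(c_1)^2}\right\}\tag{2}$$

(SI, Section S1). We call this the *filtered rule*. For a nearly perfect direct link and weak relay links, it lowers $\ln\rho$ by about $c_1^2/2$. The series and parallel rules lower it by only about $c_1^4/2$.

The gain comes from a rare event. A Bell measurement at $M$ occasionally creates a perfect pair [13]. Ordinarily that pair arrives on top of an almost perfect direct link and is mostly wasted. Filtering at $A$ and $B$ confines the event to the overweight component $|00\rangle$ of the direct link. When the event does *not* occur, the imbalance of the direct link is therefore reduced.

For example, take $F(c_1)=0.9$ and $\rho(c_0)=1.19$. Equation (2) gives a Bell pair with certainty, whereas the series and parallel rules give $F=0.525\ldots$. The worst-case optimality stated in [4] therefore does not extend to unrestricted LOCC.

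Equation (2) is designed for weak relay links. A second deterministic rule, the *tilted rule*, improves on the series and parallel rules whenever $0<c_0,c_1,c_2<1$ and those rules fall short of a Bell pair (SI, Section S2). It implies

$$c_{\rm opt}<c_{\rm th}\qquad\text{for all }2\le U\le V.\tag{3}$$

On the $(2,2)$ flower it gives $c_{\rm opt}\le3/4$, compared with $c_{\rm th}=0.759\ldots$ [5, 7].

### An upper bound for all protocols

An upper bound cannot assume that the arms are processed separately, since the rules above gain by doing otherwise. We therefore work with the density matrix $X$ of the whole network.

Call an operator *closed* if it is a real linear combination of products $N_S\otimes N_{\bar S}$ of real symmetric matrices, where each node set $S$ contains $A$ and its complement $\bar S$ contains $B$. Every closed $N$ gives the trace-norm bound

$$C^*\le\|X-N\|_1\tag{4}$$

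(SI, Section S3). Closed operators combine in series and in parallel like the disconnected configurations of classical percolation, so Eq. (4) can be renormalized.

For $0<c<1$, put

$$u=c^V\sqrt{\frac{1+c}{1-c}},\qquad \vartheta=\frac{c^U+(1-c^U)\,u}{c}.$$

On the $(U,V)$ flower we obtain (SI, Section S4)

$$\vartheta^{V-1}\le\frac{1-u}{1+u}\quad\Longrightarrow\quad C_n^*(c)\le c\,\vartheta^n\to0.\tag{5}$$

### Optimal threshold for long detours

Equations (2) and (5) both place the transition where $c^V$ is of order $\sqrt{1-c}$. This gives our main result (SI, Section S5). For every fixed $U\ge2$, as $V\to\infty$,

$$\boxed{\;c_{\rm opt}=1-\frac{\ln V-\ln\ln V+a_V}{2V}\;}\tag{6}$$

where

$$-2\ln\!\big[4(\sqrt U-1)\big]-o(1)\ \le\ a_V\ \le\ 2\ln\frac{2U}{U-1}+o(1).\tag{7}$$

For $c$ above this window, the filtered rule delivers an exact Bell pair with certainty in all sufficiently large generations. For $c$ below it, the average concurrence tends to zero under every protocol.

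**Table 1. Thresholds for fixed $U$ and $V\to\infty$.** The first two rows follow from [5].

| Protocol | Tolerated deficit $1-c$, leading order | $c^V$ at threshold |
|---|---|---|
| Classical percolation | $\big(\ln\frac{U}{U-1}\big)^2/(2V^2)$ | $1-o(1)$ |
| Concurrence percolation | $(\ln V)/(4V)$ | $V^{-1/4+o(1)}$ |
| Optimal LOCC | $(\ln V)/(2V)$ | $V^{-1/2+o(1)}$ |

To leading order, Eq. (6) is Eq. (1) with $V$ replaced by $V/2$. The shorter length $U$ enters only through the bounded term $a_V$.

The filtered rule defines its own renormalization-group (RG) map, whose thermal exponent is $\nu\sim\ln U/\ln\ln V$. The asymptotic form of $\nu$ found in [5] thus persists for a protocol that attains Eq. (6).

### Networks of bounded degree

Equation (4) does not require a series-parallel structure. Suppose every node other than $B$ has at most $\Delta\ge2$ links, and let $L$ be the distance from $A$ to $B$. Then (SI, Section S6)

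$$C^*\le g_\Delta\,g_{\Delta-1}^{\,L-1},\qquad g_k=2\left[(1+c/2)^k-1\right].\tag{8}$$

Entanglement therefore decays exponentially with distance, under every protocol, whenever

$$c<2\left[(3/2)^{1/(\Delta-1)}-1\right].\tag{9}$$

For the square lattice the right side is $0.289\ldots$. This answers the question of [10] and [11, Section 3.4] for pure qubit links: a minimum entanglement per link is necessary.

The order $1/\Delta$ in Eq. (9) is the best possible. On the Bethe lattice, with $A$ the root and the boundary merged into $B$, the optimal threshold lies between $0.81/(\Delta-1)$ and $\sqrt2/(\Delta-1)$. Concurrence percolation gives $1/\sqrt{\Delta-1}$ there [3].

## Discussion

The logarithmic benefit of nonshortest paths found by Hu *et al.* belongs to the network itself, and no protocol improves on the order $(\ln V)/V$. Its coefficient, however, is twice what concurrence percolation predicts. Reducing each path to a single link before combining paths makes a weak detour contribute as $c^{2V}$. Joint processing makes it contribute as $c^V$.

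Several questions remain. We have not determined the limit of $a_V$, or the exact threshold at finite $V$. For the $(2,2)$ flower our bounds are $0.45\le c_{\rm opt}\le0.75$. The exponent $\nu$ above belongs to the filtered rule, and the exponents of the fully optimized $C_n^*$ are unknown. Finally, our protocols assume pure links and perfect operations. The upper bounds also cover imperfect local operations, since these are themselves LOCC.

---

# Supplementary Materials

## S1. The filtered rule

We call the components $|00\rangle$ and $|11\rangle$ of the direct link *branch 0* and *branch 1*. Both $A$ and $B$ hold the branch label, so either can apply an operation controlled by it. Once $M$ has measured its qubits, the Schmidt weights of the $A$–$B$ state are those of the two branches taken together.

Let $q=1-F(c_1)\le1/2$, so that $2-F(c_1)^2=1+2q-q^2$. Let $\rho'$ be the right side of Eq. (2). After weakening the direct link if necessary, the unnormalized state is

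$$\sqrt{\rho'(1+2q-q^2)}\;|00\rangle|\psi\rangle|\psi\rangle+|11\rangle|\psi\rangle|\psi\rangle .$$

On the two qubits of an end node, with the direct-link qubit first, define

$$E(\alpha)=\alpha\,|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes|1\rangle\langle1|.$$

A *filter* is the measurement with Kraus operators $\sqrt{E(\alpha)}$ ("click") and $\sqrt{I-E(\alpha)}$.

First $A$ filters with $\alpha=q/(1+2q-q^2)$. If there is no click, $B$ filters with $\alpha=q(1-q)/(1+q-q^2)$. In branch 0 the relay links always remain in $|\psi\rangle|\psi\rangle$. The outcomes are as follows, where weight means squared norm.

| Outcome | Weight of branch 0 | Weight of branch 1 | Relay links in branch 1 |
|---|---|---|---|
| $A$ clicks | $\rho'q$ | $q$ | $\lvert11\rangle\lvert\psi\rangle$ |
| $B$ clicks | $\rho'q(1-q)$ | $q(1-q)$ | $\lvert00\rangle\lvert11\rangle$ |
| No click | $\rho'$ | $(1-q)^2$ | $\lvert00\rangle\lvert00\rangle$ |

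**After a click,** $M$ measures both its qubits in the $\sigma_x$ basis. Its reduced state is diagonal in each branch, so each result has probability $1/4$ in both. Each branch becomes a product state between $A$ and $B$. The Schmidt ratio is therefore exactly $\rho'$.

**After no click,** $M$ measures in the Bell basis.

- The results $|01\rangle\pm|10\rangle$ occur only in branch 0. They leave $A$ and $B$ with a Bell pair.
- The results $|00\rangle\pm|11\rangle$ leave Schmidt weights proportional to $\rho'(1-q)^2$, $\rho'q^2$ and $(1-q)^2$. The first is the largest, and after normalization it is at most $\rho'/(1+\rho')$.

In every case the largest Schmidt weight is at most $\rho'/(1+\rho')$. Nielsen's theorem gives Eq. (2). ∎

## S2. The tilted rule

### S2.1 Construction

Let $0<c_0,c_1,c_2<1$. Put $f=F(c_0)$, $\eta_i=\sqrt{1-c_i^2}$ and

$$h(x)=\tfrac12\Big[1+x+\sqrt{(1+x)^2-c_1^2c_2^2}\Big].$$

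The function $h$ is strictly concave. The series and parallel rules give the largest Schmidt weight $fh(0)$, which we assume exceeds $1/2$. The protocol has two parameters, $\kappa\in[-1,1]$ and an angle $\varphi$.

First, $A$ measures with the Kraus operators

$$|0\rangle\langle0|\otimes I/\sqrt2+|1\rangle\langle1|\otimes\sqrt{(I\pm\kappa\sigma_x)/2}.$$

Each result has probability $1/2$ in both branches. Applying $\sigma_z$ at both ends of link 1 turns the result "$-$" into "$+$". The first qubit of $M$ then has Bloch vector $(0,0,\eta_1)$ in branch 0 and $(\kappa c_1,0,\eta_1)$ in branch 1. In each branch the second qubit of $M$ is uncorrelated with the first and has Bloch vector $(0,0,\eta_2)$.

Next, $M$ measures the commuting observables

$$O=(\cos\varphi\,\sigma_x+\sin\varphi\,\sigma_z)\otimes\sigma_z,\qquad O'=\sigma_y\otimes\sigma_x .$$

The projectors $(I+sO)(I+s'O')/4$, with $s,s'=\pm1$, project onto maximally entangled states. The means of $O'$ and $OO'$ vanish in both branches. Set

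$$x=\eta_1\eta_2\sin\varphi,\qquad y=\kappa c_1\eta_2\cos\varphi .$$

The result $(s,s')$ has probability $(1+sx)/4$ in branch 0 and $[1+s(x+y)]/4$ in branch 1.

In branch 0, the outer qubits of the relay links are left with the coefficient matrix $T=D_1QD_2$. Here $D_i$ is the diagonal coefficient matrix of link $i$, and $\sqrt2\,Q$ is unitary. Thus $|\det T|=c_1c_2/8$ and $\operatorname{tr}TT^\dagger=(1+sx)/4$. The larger eigenvalue of $TT^\dagger$ is $h(sx)/4$. The normalized $A$–$B$ state therefore has a Schmidt weight

$$F_s=\frac{f\,h(sx)}{1+s[x+(1-f)y]}.$$

Choose $\kappa$ so that

$$x+(1-f)y=\frac{h(x)-h(-x)}{h(x)+h(-x)}.\tag{S1}$$

The required $\kappa$ tends to $0$ as $\varphi\to0$, so $|\kappa|<1$ for small $\varphi>0$. By strict concavity,

$$F_+=F_-=F':=f\,\frac{h(x)+h(-x)}2<f\,h(0).\tag{S2}$$

For small $\varphi$ we also have $F'>1/2$, so $F'$ is the largest Schmidt weight. Nielsen's theorem yields a link with weights $(F',1-F')$ with certainty.

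### S2.2 Proof of Eq. (3)

Reduce each motif to the triangle $c_0=c^U$, $c_1=c^{\lfloor V/2\rfloor}$, $c_2=c^{\lceil V/2\rceil}$. At $c=c_{\rm th}$ we have $fh(0)=F(c_{\rm th})>1/2$. A small fixed $\varphi$ therefore gives $|\kappa|<1$ and $1/2<F'<F(c)$.

By continuity, these strict inequalities also hold at some $c<c_{\rm th}$. At that $c$, every motif can be turned into a link of concurrence exactly $c$. Distinct motifs use disjoint qubits, so generation $n$ reduces to generation $n-1$ with the same $c$. Hence $C_n^*(c)\ge c$ for all $n$. ∎

### S2.3 The $(2,2)$ flower

Take $c=3/4$ and $\sin\varphi=2/5$. Then $x=7/40$, $c_1c_2=9/16$ and $f=(16+\sqrt{175})/32\approx0.91340$. The formula for $h$ gives $h(x)\approx1.10330$ and $h(-x)\approx0.71425$.

Equation (S1) requires $y\approx0.451$. This is below $c\eta\cos\varphi\approx0.4547$, so $|\kappa|<1$. Equation (S2) gives $F'\approx0.8301$, which is below $F(3/4)\approx0.8307$. Hence $c_{\rm opt}\le3/4$.

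## S3. The trace-norm bound

We use the bilinear form of the concurrence [14]. The trace-norm step is the one familiar from the concurrence of assistance [15]. What we add is the subtraction of terms that local operations cannot detect.

An LOCC protocol has Kraus operators $K_\omega=\bigotimes_vK_{v,\omega}$, one factor per node, with $\sum_\omega K_\omega^\dagger K_\omega=I$. Concurrence is convex, so measuring all discarded systems and recording the results cannot lower its average. We may therefore assume that $K_{v,\omega}$ has two rows for $v=A,B$ and one row otherwise.

Let $J=|0\rangle\langle1|-|1\rangle\langle0|$. For an unnormalized two-qubit vector $\phi$ with concurrence $C(\phi)$,

$$\|\phi\|^2\,C(\phi)=|\phi^{T}(J\otimes J)\phi|\le\|\phi\|^2.\tag{S3}$$

The network state $\Psi$ is real, so $X=\Psi\Psi^T$. The average concurrence equals

$$\sum_\omega|\operatorname{tr}(Z_\omega X)|,\qquad Z_\omega=K_\omega^T(J\otimes J)K_\omega=\bigotimes_vZ_{v,\omega}.$$

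At $A$ and $B$, the factor $Z_{v,\omega}=K_{v,\omega}^TJK_{v,\omega}$ is antisymmetric. At every other node, $Z_{v,\omega}=K_{v,\omega}^TK_{v,\omega}$ is symmetric.

Call a real symmetric $N$ *null* if $\operatorname{tr}(ZN)=0$ for every product $Z$ with these symmetries. Every closed operator is null. Indeed, if $S$ contains $A$ but not $B$, then $\bigotimes_{v\in S}Z_v$ is antisymmetric, and its trace against a symmetric $N_S$ vanishes.

For a null $N$, diagonalize $X-N=\sum_i\lambda_iw_iw_i^T$ with real unit vectors $w_i$. Applying Eq. (S3) to $\phi=K_\omega w_i$ gives

$$\sum_\omega|\operatorname{tr}(Z_\omega X)|\le\sum_i|\lambda_i|\sum_\omega|w_i^TZ_\omega w_i|\le\sum_i|\lambda_i|\sum_\omega\|K_\omega w_i\|^2=\|X-N\|_1 .$$

This proves Eq. (4) for every null $N$. No assumption was made on the order or number of communication rounds. ∎

## S4. Renormalization of the bound on $(U,V)$ flowers

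### S4.1 Series and parallel composition

A *splitting* of a two-terminal network is a decomposition $X=Y+N$ with $N$ closed. By Eq. (4), $C^*\le\|Y\|_1$.

**Single link.** Take $N=\eta\,|00\rangle\langle00|$. On the span of $|00\rangle$ and $|11\rangle$, the matrix $Y$ has diagonal entries $1-F$ and off-diagonal entries $c/2$. Since $1-F\le c/2$,

$$\|Y\|_1=c,\qquad\|N\|_1=\eta .$$

**Series.** For $k$ copies of a network in series, take $Y^{\otimes k}$. The remainder is

$$X^{\otimes k}-Y^{\otimes k}=\sum_{j=0}^{k-1}Y^{\otimes j}\otimes N\otimes X^{\otimes(k-1-j)}.\tag{S4}$$

It is closed, because a cut of one copy extends to a cut of the chain.

**Parallel.** For two networks in parallel, $N_1\otimes N_2$ is closed, because a cut of each gives a cut of their union. The remainder is

$$X_1\otimes X_2-N_1\otimes N_2=Y_1\otimes X_2+N_1\otimes Y_2.\tag{S5}$$

### S4.2 Recursion

Suppose generation $n$ has a splitting with

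$$\|Y\|_1\le\gamma_n<1,\qquad\|N\|_1\le r_n(1-\gamma_n),\qquad r_n\ge1.$$

This holds at $n=0$ with $\gamma_0=c$ and $r_0=\sqrt{(1+c)/(1-c)}$.

By Eq. (S4), the short arm of generation $n+1$ has $\|Y_1\|_1\le\gamma_n^U$ and $\|N_1\|_1\le r_n(1-\gamma_n^U)$. Put $u_n=r_n\gamma_n^V$. The long arm has $\|Y_2\|_1\le\gamma_n^V$, and hence $\|N_2\|_1\le1+\gamma_n^V\le1+u_n$.

If $u_n<1$, Eq. (S5) gives a splitting of generation $n+1$ with

$$\gamma_{n+1}=\gamma_n^U+(1-\gamma_n^U)u_n,\qquad r_{n+1}=r_n\frac{1+u_n}{1-u_n}.\tag{S6}$$

The expression for $r_{n+1}$ uses $1-\gamma_{n+1}=(1-\gamma_n^U)(1-u_n)$.

### S4.3 Proof of Eq. (5)

Here $u=u_0$ and $\vartheta=\gamma_1/c$. The hypothesis of Eq. (5) forces $u<1$ and $\vartheta<1$. The latter gives

$$(1-c^U)(1-u)>1-c\ge(1-c^U)/U,$$

so $u<1-1/U$.

Let $v_n=r_n\gamma_n^{V-1}$, so that $v_0=u/c$. The function $H(\gamma)=\gamma^{U-1}+(1-\gamma^U)v_0$ satisfies $H(c)=\vartheta$. It is nondecreasing on $[0,c]$, because there

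$$H'(\gamma)=\gamma^{U-2}(U-1-U\gamma v_0)\ge0.$$

Assume inductively that $\gamma_n\le c$ and $v_n\le v_0$. Then $u_n=\gamma_nv_n\le u<1$, and Eq. (S6) gives

$$\frac{\gamma_{n+1}}{\gamma_n}\le H(\gamma_n)\le\vartheta,\qquad \frac{v_{n+1}}{v_n}\le\frac{1+u}{1-u}\,\vartheta^{V-1}\le1.$$

This closes the induction, and $C_n^*\le\gamma_n\le c\,\vartheta^n$. ∎

For the $(2,2)$ flower it is better to use $\|N_1\|_1\le1+\gamma_n^2$ in Eq. (S5). This allows $\gamma_{n+1}=2\gamma_n^2+\gamma_n^4$, which tends to zero if $2c+c^3<1$. Hence $c_{\rm opt}\ge0.45$.

## S5. Asymptotic analysis

Write $c=e^{-t}$ and $\varepsilon=\sqrt{(\ln V)/V}$. Fix $U$ and a real number $a$, and take

$$t=\frac{\ln V-\ln\ln V+a}{2V}.\tag{S7}$$

Then $c^V=e^{-a/2}\varepsilon$ exactly. As $V\to\infty$, we have $\eta\sim\sqrt{2t}\sim\varepsilon$ and $1-c=t+o(1/V)$.

### S5.1 Threshold of the filtered rule

Let $W=\lceil V/2\rceil$. Reduce each motif to the triangle $c_0=c^U$, $c_1=c_2=c^W$, weakening one relay link if $V$ is odd. Define

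$$\ell(t)=\tfrac12\ln\rho(e^{-t})=\operatorname{artanh}\eta,\qquad q(t)=1-F(e^{-Wt}).$$

By Eq. (2), one RG step replaces $\ell(t)$ by $\max\{0,\ell(t)+D(t)\}$, where

$$D(t)=\ell(Ut)-\ell(t)-\tfrac12\ln(1+2q-q^2).$$

We have $\ell'(t)=(1-e^{-2t})^{-1/2}$ and $1-e^{-2Ut}\le U(1-e^{-2t})$. Hence $\ell(Ut)-\ell(t)$ is strictly increasing. Since $q$ is decreasing, $D$ is strictly increasing. It runs from $-\frac12\ln\frac74$ to $+\infty$, so it has a unique zero $t_*$.

Start from $t<t_*$. Each step lowers $\ell$ by at least $|D(t)|$, or sets it to zero. After finitely many steps all links are Bell pairs, and they remain so. Thus $C_n^*=1$ for all large $n$.

Along Eq. (S7) we have $\ell(t)\sim\varepsilon$, $\ell(Ut)\sim\sqrt U\,\varepsilon$ and $q\sim c^{2W}/4\sim e^{-a/2}\varepsilon/4$. Therefore

$$D(t)/\varepsilon\to\sqrt U-1-\tfrac14e^{-a/2}.\tag{S8}$$

The limit is negative for every $a<-2\ln[4(\sqrt U-1)]$. This proves the lower bound in Eq. (7).

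### S5.2 Limit on all protocols

Along Eq. (S7),

$$u=\frac{(1+c)\,c^V}{\eta}\to2e^{-a/2},\qquad \vartheta=1-[U(1-u)-1]\,t+O(t^2).$$

If $a>2\ln[2U/(U-1)]$, the bracket tends to a positive constant. Since $Vt\to\infty$, it follows that $\vartheta^{V-1}\to0$, while $(1-u)/(1+u)$ has a positive limit.

Equation (5) therefore applies for large $V$. By monotonicity, $C_n^*\to0$ at this $c$ and at all smaller ones. This proves the upper bound in Eq. (7), and with it Eq. (6). ∎

### S5.3 Thermal exponent of the filtered rule

The slope of the RG map at its fixed point is $\Lambda=1+\eta D'(t_*)$, that is,

$$\Lambda=\frac{U\eta}{\sqrt{1-c^{2U}}}+\frac{\eta\,(1-q)}{1+2q-q^2}\,|q'(t_*)|.$$

Differentiating $4q(1-q)=e^{-2Wt}$ gives $|q'|=2Wq(1-q)/(1-2q)\sim Vq$. By Eq. (S8), at $t_*$ we have $\eta\sim\varepsilon$ and $q\sim(\sqrt U-1)\varepsilon$. Hence $\Lambda\sim(\sqrt U-1)\ln V$, and

$$\nu=\frac{\ln U}{\ln\Lambda}\sim\frac{\ln U}{\ln\ln V}.$$

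## S6. Analysis on general networks

### S6.1 Proof of Eq. (8)

We separate the part of each link that is odd under partial transposition, as in the theory of real qubits [16]. We then explore the odd links as in the path expansions of the Ising model [17].

Write $|\psi\rangle\langle\psi|=X^++X^-$, where

$$X^+=F|00\rangle\langle00|+(1-F)|11\rangle\langle11|+\tfrac c4\,\sigma_x\otimes\sigma_x,\qquad X^-=\tfrac c4\,J\otimes J .$$

The matrix $X^+$ consists of a positive block of trace one and a block with eigenvalues $\pm c/4$. Thus $\|X^+\|_1=1+c/2$, while $\|X^-\|_1=c$.

Expand $X=\sum_\Omega X_\Omega$, where the links in the set $\Omega$ carry $X^-$ and the others carry $X^+$. Each $X_\Omega$ is a sum of products over nodes. The factor at node $v$ is symmetric if $v$ has even degree in $\Omega$, and antisymmetric otherwise. By Section S3, $X_\Omega$ is null unless $A$ and $B$ are exactly the nodes of odd degree in $\Omega$.

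Fix an ordering of the links. Given $\Omega$, start a walk at $A$. At the current node, examine the unexamined links in order until one lies in $\Omega$, and cross it. Stop after $L$ steps, or earlier if no such link exists.

Suppose the walk stops early at $v$. Then $v\ne B$, and the walk has crossed every link of $\Omega$ at $v$. The degree of $v$ in $\Omega$ is thus even if $v=A$ and odd otherwise. In both cases $X_\Omega$ is null. Let $N$ be the sum of these terms.

Group the remaining $\Omega$ by the numbers $j_1,\dots,j_L$ of links rejected before each step. These numbers determine which links were examined and what was found. The sum over one group is a tensor product, with $X^-$ on crossed links, $X^+$ on rejected links and $|\psi\rangle\langle\psi|$ on unexamined links. Its trace norm is

$$c^L(1+c/2)^{j_1+\dots+j_L}.$$

We have $0\le j_1\le\Delta-1$. For $i\ge2$ we have $0\le j_i\le\Delta-2$, because the link of arrival has already been examined. Since $c\sum_{j=0}^{k-1}(1+c/2)^j=g_k$, it follows that

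$$C^*\le\|X-N\|_1\le g_\Delta\,g_{\Delta-1}^{L-1}.$$

Equation (9) is the condition $g_{\Delta-1}<1$. ∎

### S6.2 The Bethe lattice

Let each node have $k=\Delta-1\ge2$ children. Equation (9) gives $c_{\rm opt}\ge2\ln(3/2)/k>0.81/k$.

For the upper bound we use the fact that two identical links in series yield a Bell pair with probability $p=1-\eta$, the same as a single link [2, 13].

Suppose the nodes at some level independently share a Bell pair with $B$, each with probability $P$. A node one level higher has such a child with probability $1-(1-P)^k$. That child teleports its half of the connecting link to $B$, so the node now shares $|\psi\rangle$ with $B$. The node then combines this link with the link to its own parent. Two levels thus act as

$$P\mapsto\Phi(P)=1-\Big\{1-p\big[1-(1-P)^k\big]\Big\}^k .$$

The map $\Phi$ is increasing, with $\Phi(0)=0$ and $\Phi'(0)=k^2p$. If $k^2p>1$, some $P_0>0$ satisfies $\Phi(P_0)\ge P_0$, so the iterates starting from $P=1$ never fall below $P_0$. Since $p\ge c^2/2$, this gives $c_{\rm opt}\le\sqrt2/k$. ∎
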